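\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}
\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\bR}{\mathbb R}
\newcommand{\bT}{\mathbb T}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\m}{\mathfrak m}
\newcommand{\fS}{\mathfrak S}
\newcommand{\Wt}{\widetilde W}
\newcommand{\Gt}{{\widetilde G}}
\newcommand{\pt}{\mathrm{pt}}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\Fuk}{Fuk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Arg}{Arg}
\DeclareMathOperator{\HH}{HH}

\title{Tropical coamoebas and the blow-up\\ of the projective space at a point}
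\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Futaki and Ueda conjectured that torus-equivariant homological mirror symmetry for any toric Fano stack is realized by a tropical coamoeba, a decorated decomposition of a real torus into polytopes, and proved this for the projective space. We show that the conjecture is false in every dimension $n\ge3$. It fails for the blow-up of $\bP^n$ at a point, for all choices of the Laurent polynomial and of the vanishing cycles. We also show that replacing polytopes by arbitrary cells does not give a description of all toric Fano manifolds, if the degrees of the facets are to lie between $1$ and $n$.
\end{abstract}

\section{Introduction}

Fix a convex lattice polytope $\Delta\subset\bR^n$ having the origin as an interior point. Let $X$ be the corresponding toric Fano stack, $\bT$ its dense torus, and $W:(\bC^\times)^n\to\bC$ a general Laurent polynomial with Newton polytope $\Delta$. Kontsevich's homological mirror symmetry predicts that $D^b\coh X\cong D^b\Fuk W$, where $\Fuk W$ is Seidel's directed Fukaya category of vanishing cycles \cite{Sei}. Its torus-equivariant form is
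\begin{equation}\label{eq:hms}
 D^b\coh^\bT X\cong D^b\Fuk\Wt,\qquad \Wt=W\circ\exp:\bC^n\to\bC .
\end{equation}

Futaki and Ueda \cite{FU} proposed a combinatorial approach to \eqref{eq:hms}. A \emph{tropical coamoeba} $G$ of $W$ is a polyhedral decomposition of $T=\bR^n/\bZ^n$ whose polytopes, facets and codimension two faces correspond to the vanishing cycles, their intersection points and the $A_\infty$-operations. Its pull-back $\Gt$ to $\bR^n$ defines an $A_\infty$-category $\cA_\Gt\cong\Fuk\Wt$.

\begin{conjecture}[{\cite[Section 1]{FU}}]\label{conj}
For every $\Delta$, some Laurent polynomial with Newton polytope $\Delta$ has a tropical coamoeba $G$, and $D^b\cA_\Gt\cong D^b\coh^\bT X$.
\end{conjecture}

The main theorem of \cite{FU} establishes this for $\bP^n$. In dimension two, tropical coamoebas are dimer models. The picture goes back to Feng, He, Kennaway and Vafa \cite{FHKV}, and has been worked out for toric orbifolds of toric del Pezzo surfaces \cite{UY} and for lattice triangles \cite{FU2}. Forsg{\aa}rd \cite{For} showed that a dimer model is in general not a deformation retract of the coamoeba of its characteristic polynomial. This does not contradict Conjecture~\ref{conj}, which concerns a retract of $W^{-1}(0)$ and leaves $W$ free. In dimension three, closely related objects are studied as brane brick models \cite{FLS}.

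Homological mirror symmetry for toric varieties and stacks is by now known for sheaf-theoretic and wrapped models of the Fukaya category \cite{Abo,FLTZ,Kuw,GPS,GS,Zho,HH}. These results do not produce a tropical coamoeba. Our first result shows that the theorem of \cite{FU} does not even extend to the simplest blow-up of $\bP^n$. Let
$$
 \Delta_n=\operatorname{Conv}\{e_1,\dots,e_n,e_+,e_-\},\qquad e_\pm=\pm(e_1+\dots+e_n),
$$
so that the associated toric Fano manifold $X_n$ is the blow-up of $\bP^n$ at a point.

\begin{theorem}\label{th:main}
Let $n\ge3$, and let $G$ be a tropical coamoeba of a Laurent polynomial with Newton polytope $\Delta_n$. Then $D^b\cA_\Gt$ is not equivalent to $D^b\coh^\bT X_n$. Hence Conjecture~\ref{conj} is false in every dimension $n\ge3$.
\end{theorem}

The theorem excludes all $\bC$-linear exact equivalences, whether or not they respect the $\bZ^n$-actions, and its proof does not use any of the mirror equivalences cited above. It shows in particular that a Laurent polynomial with Newton polytope $\Delta_n$ which satisfies \eqref{eq:hms} has no tropical coamoeba at all.

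Call $G$ \emph{trivalent} if every codimension two face of $\Gt$ lies in exactly three facets. The permutohedral coamoeba of $\bP^n$ is trivalent. Theorem~\ref{th:main} is the conjunction of the following two statements.

\begin{theorem}\label{th:trivalent}
If $n\ge3$ and $G$ is a tropical coamoeba with $D^b\cA_\Gt\cong D^b\coh^\bT X_n$, then $G$ is trivalent.
\end{theorem}

\begin{theorem}\label{th:none}
If $n\ge3$, then no Laurent polynomial with Newton polytope $\Delta_n$ has a trivalent tropical coamoeba.
\end{theorem}

For the first, we show that a face of higher valency gives a non-zero class in the second Hochschild cohomology. For the second, we use the permutation symmetry of $W$ and the convexity of the polytopes to show that the basis dual to the Lefschetz thimbles consists of classes of line bundles. Trivalence imposes a sign rule on the Euler form, and no such basis obeys it.

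As usual, a polyhedral decomposition consists of convex polytopes meeting face to face, and both arguments use this. One may therefore try to repair Conjecture~\ref{conj} by allowing the cells of any periodic regular CW decomposition of $\bR^n$. We call the result a \emph{cellular coamoeba}. The facets of the coamoeba of $\bP^n$ in \cite{FU} have degrees $1,\dots,n$, and with this range of degrees there is a second obstruction.

\begin{theorem}\label{th:cell}
Let $X$ be a toric Fano manifold of dimension $n\ge2$, and let $G$ be a cellular coamoeba of its mirror $W$, with $W^{-1}(0)$ graded by the standard volume form. If all facets have degrees in $\{1,\dots,n\}$ and $D^b\cA_G\cong D^b\coh X$, then $X$ has a full strong exceptional collection of line bundles.
\end{theorem}

Efimov \cite{Efi} constructed infinitely many toric Fano manifolds of Picard number three without a full exceptional collection of line bundles.

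\begin{corollary}
There are infinitely many toric Fano manifolds for which no such cellular coamoeba exists.
\end{corollary}

We do not decide Conjecture~\ref{conj} in dimension two, nor its cellular version with unrestricted degrees.

Section~\ref{sc:def} recalls the properties of tropical coamoebas that we need, and Section~\ref{sc:higher} proves Theorem~\ref{th:trivalent}. In Section~\ref{sc:PL} we identify the module of Lefschetz thimbles with equivariant $K$-theory. Section~\ref{sc:bases} contains the main computation, on exceptional bases for $X_n$. Theorems~\ref{th:none} and~\ref{th:cell} are proved in Sections~\ref{sc:blowup} and~\ref{sc:cell}.

\section{Tropical coamoebas}\label{sc:def}

Let $G$ be a tropical coamoeba of $W$ in the sense of \cite[Section 7]{FU}, with distinguished basis $(C_u)_{u=1}^m$ of vanishing cycles in $W^{-1}(0)$. Its pull-back $\Gt$ is a face-to-face tiling of $\bR^n$ by convex polytopes
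$$
 P_a=P_u+\lambda,\qquad a=(u,\lambda)\in\{1,\dots,m\}\times\bZ^n .
$$
The lifts $C_a\subset\Wt^{-1}(0)$ of the vanishing cycles are indexed in the same way. We write $(u,\lambda)<(v,\mu)$ if $u<v$. The definition includes the following conditions.

\begin{itemize}
\item[(C1)] The fiber $W^{-1}(0)$ deformation retracts onto a complex $Y$, which $\Arg:(\bC^\times)^n\to T$ maps homeomorphically onto the union of the facets. The resulting map of covering spaces sends $C_a$ onto $\partial P_a$.
\item[(C2)] The intersection points of $C_a$ and $C_b$ correspond to the common facets of $P_a$ and $P_b$. The degree of a facet is the Maslov index of the intersection point.
\item[(C3)] Each codimension two face gives an operation $\m_k(f_k,\dots,f_1)=\pm f_0$ in $\cA_\Gt\cong\Fuk\Wt$, where $f_0,\dots,f_k$ are the facets containing it. There are no other operations on non-identity morphisms.
\end{itemize}

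We call $a$ and $b$ \emph{adjacent} if $P_a$ and $P_b$ share a facet. By convexity this facet is unique. Two lifts of the same vanishing cycle are disjoint, so adjacent indices are comparable. Thus for $a\ne b$, the space $\hom(a,b)$ is spanned by one element $f_{ab}$ if $a<b$ are adjacent, and is zero otherwise.

Let $\cK$ be the regular CW decomposition of $\bR^n$ dual to $\Gt$. Its vertices are the indices $a$ and its edges are the $f_{ab}$. We call its two-dimensional cells \emph{polygons}. By (C3), the vertices of a polygon can be listed in cyclic order as $a_0<a_1<\dots<a_k$. We call the edges $f_{a_{i-1}a_i}$ its \emph{inputs} and $f_{a_0a_k}$ its \emph{output}. Convexity gives $k\ge2$, so $\m_1=0$. The coamoeba is trivalent if and only if all polygons are triangles.

\begin{lemma}\label{lm:convex}
\begin{enumerate}
\item Two distinct polygons have at most one edge in common.
\item Non-consecutive vertices of a polygon are not adjacent.
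\item If $(u,\lambda)$ and $(u,\lambda')$ are both adjacent to $b$ and $\lambda\neq\lambda'$, then $\lambda-\lambda'$ is not divisible by any integer $j\ge2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Two distinct facets containing a codimension two face $e$ intersect exactly in $e$, which gives (1). If two tiles containing $e$ share a facet, then this facet is their whole intersection and so contains $e$. This gives (2).

For (3), choose points $x$ and $x'$ in the relative interiors of the facets that $P_b$ shares with $P_u+\lambda$ and $P_u+\lambda'$. These facets are distinct, so $x'+(x-x')/j$ is an interior point of $P_b$. It also lies in $P_u+\lambda'+(\lambda-\lambda')/j$. If this were a tile, it would equal $P_b$. That is impossible, since $b$ is adjacent to $(u,\lambda)$.
\end{proof}

\section{Higher $A_\infty$-operations}\label{sc:higher}

\begin{lemma}\label{lm:isolated}
If the output of a polygon $\sigma$ is an input of a polygon $\tau$, then $\sigma$ and $\tau$ are triangles.
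\end{lemma}

\begin{proof}
The composite of the two operations is a non-zero term in the $A_\infty$-relation for a path $a_0<\dots<a_l$. Regard $a_0,\dots,a_l$ as the vertices of an abstract $(l+1)$-gon. The terms of the relation are indexed by its diagonals, and a term is non-zero exactly when both pieces cut out by the diagonal are polygons of $\cK$.

Since the terms cancel, a second diagonal cuts the $(l+1)$-gon into polygons $\sigma'$ and $\tau'$. They differ from $\sigma$ and $\tau$, as they do not have the first diagonal as an edge. Each of the $l+1$ sides is a common edge of one of $\sigma,\tau$ and one of $\sigma',\tau'$. Lemma~\ref{lm:convex}(1) gives $l+1\le4$, so $\sigma$ and $\tau$ are triangles.
\end{proof}

\begin{proposition}\label{pr:HH}
If $n\ge3$ and $\HH^2(\cA_\Gt)=0$, then $G$ is trivalent.
\end{proposition}

\begin{proof}
We use the normalized Hochschild complex, whose cochains take non-identity morphisms as arguments and whose differential is $[\m,\cdot\,]$. Suppose that $\sigma$ is a polygon which is not a triangle. Let $\phi$ be the cochain of degree two that agrees with $\m$ on the sequence of inputs of $\sigma$ and vanishes on all other sequences. By Lemma~\ref{lm:isolated}, $\phi$ cannot be composed with $\m$ in either order, so it is a cocycle. Hence $\phi=[\m,\psi]$ for a cochain $\psi=(\psi_j)_{j\ge0}$ of degree one.

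We have $\psi_0=0$, since $\hom^1(a,a)=0$. Moreover $\psi_1(f)=c(f)f$ for a cellular $1$-cochain $c$ on $\cK$. Evaluate $\phi=[\m,\psi]$ on the inputs of any polygon $\tau$. A term involving $\psi_j$ with $j\ge2$ passes through a morphism between non-consecutive vertices of $\tau$, so it vanishes by Lemma~\ref{lm:convex}(2). The remaining terms give
$$
 c(\partial\tau)=\begin{cases}\pm1&\tau=\sigma,\\0&\tau\ne\sigma.\end{cases}
$$
As $n\ge3$, the polygon $\sigma$ is a face of a three-dimensional cell $\varrho$ of $\cK$. Then $0=c(\partial\partial\varrho)=\pm1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:trivalent}]
By Proposition~\ref{pr:HH}, it suffices to show that $\HH^2(\cA_\Gt)=0$. The Cox construction identifies $\coh^\bT X_n$ with the category of $(\bC^\times)^{n+2}$-equivariant coherent sheaves on $(\bC^n\setminus0)\times(\bC^2\setminus0)$. Write $|d|$ for the sum of the entries of $d$, and consider the posets
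$$
 \Pi_r=\{d\in\bZ^r\mid 0\le|d|\le r-1\}
$$
with the componentwise order.

The equivariant line bundles $\cO(D)$ with $D\in\Pi_n\times\Pi_2$ generate $D^b\coh^\bT X_n$, by the two Koszul complexes. There are no higher extensions between them. The space $\Hom(\cO(D),\cO(D'))$ is spanned by a monomial if $D\le D'$, and is zero otherwise. So they form the incidence category $\mathcal B$ of $\Pi_n\times\Pi_2$.

Their images in $D^b\cA_\Gt$ form a generating $A_\infty$-subcategory of the category of twisted complexes. Its cohomology is concentrated in degree zero, so it is quasi-isomorphic to $\mathcal B$. By Morita invariance \cite{Kel}, $\HH^*(\cA_\Gt)\cong\HH^*(\mathcal B)$. The normalized Hochschild complex of $\mathcal B$ is the cochain complex of the order complex of $\Pi_n\times\Pi_2$ \cite{GeS}. It remains to see that $\Pi_r$ is contractible.

For $w\in\bZ^r$ with $|w|\le r-1$, put $\Pi(w)=\{d\in\Pi_r\mid d\ge w\}$. If $|w|\ge0$, then $\Pi(w)$ has a least element. If $|w|<0$, then it is covered by the upper sets $\Pi(w+e_i)$, whose intersections are the sets $\Pi(w+\sum_{i\in I}e_i)$. Descending induction on $|w|$ and the nerve theorem show that every $\Pi(w)$ is contractible. Finally, $\Pi_r$ is an increasing union of such sets.
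\end{proof}

\section{Picard--Lefschetz theory and equivariant $K$-theory}\label{sc:PL}

In this section $X$ is a toric Fano manifold of dimension $n\ge2$, with primitive ray generators $v_\rho$. These and the origin are the only lattice points of $\Delta$, so
$$
 W=c_0+\sum_\rho c_\rho x^{v_\rho},\qquad c_\rho\ne0 .
$$
We assume that $W$ has a distinguished basis of vanishing cycles in $W^{-1}(0)$.

Let $R=\bZ[t_1^{\pm1},\dots,t_n^{\pm1}]$, with the involution $\overline{t^\lambda}=t^{-\lambda}$. The group $K=K_0^\bT(X)$ is a free $R$-module of rank $m=n!\operatorname{vol}\Delta$. It is spanned by the line bundles $\cO(D)$, $D=(d_\rho)$, and $t^\lambda\cO(D)=\cO((d_\rho-\langle v_\rho,\lambda\rangle)_\rho)$. The equivariant Euler form $\chi:K\times K\to R$ is perfect, and is antilinear in the first argument.

We recall some standard facts on Lefschetz thimbles; see \cite{Pha,AGV}, \cite[Section 3]{Iri} and \cite[Section 18]{Sei}. The polynomial $W$ is convenient and non-degenerate in the sense of \cite{Kou}. It has $m$ critical points and is a locally trivial fibration away from its critical values.

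For $\varphi\in\bR$, let $\cH_\varphi$ be the $n$-th homology of $(\bC^\times)^n$ with coefficients in the local system $R$ defined by the universal cover, and with supports in closed sets on which $\operatorname{Re}(e^{-\sqrt{-1}\varphi}W)$ is proper and bounded below. These modules form a local system in $\varphi$. Join $0$ to $+\infty$ by a path which leaves $0$ between the last and the first vanishing path and meets them nowhere else. This identifies $\cH=\cH_0$ with $H_n(\bC^n,\Wt^{-1}(0))$. It is a free $R$-module on the classes $\Theta_u$ of lifted thimbles, and we put $\Theta_{(u,\lambda)}=t^\lambda\Theta_u$.

Let $x^+\in\cH_\pi$ be the parallel transport of $x\in\cH$. The Seifert form is
$$
 \langle x,y\rangle=\sum_{\lambda}\bigl((t^\lambda x^+)\cdot y\bigr)\,t^\lambda .
$$
The sign of intersection numbers in $\bC^n=\bR^n+\sqrt{-1}\bR^n$ is normalized so that the graph of $g:\bR^n\to\bR^n$ meets $\bR^n$ with multiplicity $\deg g$. Thimbles then have self-pairing $1$, and the Seifert form is the Euler form of the directed Fukaya category. That is, if the thimbles are oriented by the gradings, then
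\begin{equation}\label{eq:seifert}
 \Theta_a^+\cdot\Theta_b=\sum_p(-1)^p\dim\hom^p_{\Fuk\Wt}(C_a,C_b).
\end{equation}
In particular, the matrix $(\langle\Theta_u,\Theta_v\rangle)$ is upper unitriangular.

The non-equivariant form of the next proposition is due to Iritani \cite{Iri}. The cycles in the proof are topological versions of Abouzaid's Lagrangian sections \cite{Abo}, and the degree computation is that of Karshon and Tolman \cite{KT}.

\begin{proposition}\label{pr:isometry}
There is an $R$-linear isometry $(K,\chi)\cong(\cH,\langle\cdot,\cdot\rangle)$, sending $\cO(D)$ to the class $\Gamma_D$ constructed below.
\end{proposition}

\begin{proof}
Fix a large constant $C$ and a value of each $\arg c_\rho$. Call $\rho$ \emph{dominant} at $r\in\bR^n$ if $\langle v_\rho,r\rangle\ge\max_{\rho'}\langle v_{\rho'},r\rangle-C$. For $|r|$ large, the dominant rays span a cone of the fan, so they are linearly independent. A partition of unity therefore gives a smooth map $\theta_{D,\varphi}:\bR^n\to\bR^n$ such that
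$$
 \langle v_\rho,\theta_{D,\varphi}(r)\rangle+\arg c_\rho=\varphi-2\pi d_\rho
$$
whenever $|r|$ is large and $\rho$ is dominant at $r$. Such maps form a convex set. The function $\operatorname{Re}(e^{-\sqrt{-1}\varphi}\Wt)$ tends to $+\infty$ along the graph $\{r+\sqrt{-1}\,\theta_{D,\varphi}(r)\}$. The graph thus defines a class in $\cH_\varphi$, which is flat in $\varphi$. Let $\Gamma_D$ be this class for $\varphi=0$. The assignment $\cO(D)\mapsto\Gamma_D$ is compatible with multiplication by $t^\lambda$.

The number $\Gamma_D^+\cdot\Gamma_{D'}$ is the total index of the vector field $g=\theta_{D,\pi}-\theta_{D',0}$ on the polytope $N=\{r\mid\langle v_\rho,r\rangle\le L\text{ for all }\rho\}$, for $L$ large. On the facet indexed by $\rho$ we have
$$
 \langle v_\rho,g\rangle=\pi+2\pi(d'_\rho-d_\rho).
$$
So $g$ is transverse to all facets, and points inward exactly along the union $Z$ of those with $d'_\rho<d_\rho$. By the Poincar\'e--Hopf theorem, the total index is the Euler characteristic of the pair $(N,Z)$. On the other hand, $H^p(X,\cO(D'-D))^\bT\cong H^p(N,Z;\bC)$ by the standard description of the cohomology of toric line bundles \cite[Theorem 9.1.3]{CLS}. Hence
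$$
 \langle\Gamma_D,\Gamma_{D'}\rangle=\chi(\cO(D),\cO(D')).
$$

Write an $R$-basis of $K$ in terms of the $\cO(D)$. The corresponding $m$ combinations of the $\Gamma_D$ have an invertible Gram matrix, so they form a basis of $\cH$. The resulting isometry sends $\cO(D)$ to $\Gamma_D$, because both have the same pairings with the basis.
\end{proof}

Let $E_u\in K$ be the class corresponding to $\Theta_u$.

\begin{proposition}\label{pr:point}
If $W$ has a tropical or cellular coamoeba, then $[\cO_\pt]=\sum_u\pm E_u$ in $K_0(X)$.
\end{proposition}

\begin{proof}
Let $Y'\subset T$ be the union of the facets, and $\widetilde Y'\subset\bR^n$ its preimage. By (C1),
$$
 \cH\cong H_n(\bR^n,\widetilde Y')=\bigoplus_a\bZ[P_a].
$$
The boundary map $H_n(\bR^n,\widetilde Y')\to H_{n-1}(\widetilde Y')$ is injective, and $C_a$ maps into the sphere $\partial P_a$. So $\Theta_a$ is a multiple of $[P_a]$. Both families are bases, whence $\Theta_a=\pm[P_a]$.

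Now set all $t_i$ equal to $1$. The compact torus in $(\bC^\times)^n$ maps to the fundamental class $\sum_u[P_u]\in H_n(T,Y')$, so its class is $\sum_u\pm\Theta_u$. It meets every graph $\Gamma_D^+$ once, always with the same sign. Since $\chi(\cO(D),\cO_\pt)=1$ for all $D$, it corresponds to $\pm[\cO_\pt]$.
\end{proof}

\section{Exceptional bases for the blow-up of $\bP^n$}\label{sc:bases}

Let $X=X_n$ with $n\ge3$, and put $\delta=t_1\cdots t_n$. The symmetric group $\fS_n$ acts on $X$, $R$ and $K$. This section is devoted to the following statement.

\begin{proposition}\label{pr:bases}
There is no $R$-basis $(E_u)_{u=1}^{2n}$ of $K$ whose Gram matrix $S_{uv}=\chi(E_u,E_v)$ is upper unitriangular and which has all of the following properties.
\begin{itemize}
\item[(a)] Each $E_u$ is $\fS_n$-invariant up to sign.
\item[(b)] Every monomial $t^\lambda$ occurring in $S$ satisfies $|\lambda_1-\lambda_2|\le1$.
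\item[(c)] The dual basis $(L_u)$, for which $(\chi(L_u,E_v))$ is the identity matrix, consists of classes of non-zero rank.
\item[(d)] There are signs $\sigma_u$ and a character $\varepsilon:\bZ^n\to\{\pm1\}$ such that the coefficient of $t^\lambda$ in $S_{uv}$ is zero or has sign $\sigma_u\sigma_v\varepsilon(\lambda)$.
\end{itemize}
\end{proposition}

Suppose that such a basis exists. By (a), each $L_u$ is invariant up to sign, and by (c) it is invariant.

The variety $X$ has $2n$ fixed points $p_i$ and $q_i$. They correspond to the cones spanned by $\{e_j\}_{j\ne i}$ together with $e_+$ and $e_-$ respectively. The localization formula reads
\begin{equation}\label{eq:loc}
 \chi(\alpha,\beta)=\sum_p\frac{\overline{\alpha|_p}\,\beta|_p}{\mathsf e_p},
\end{equation}
where
$$
 \mathsf e_{p_i}=(1-t_i)\prod_{j\ne i}(1-t_j/t_i),\qquad
 \mathsf e_{q_i}=(1-t_i^{-1})\prod_{j\ne i}(1-t_j/t_i).
$$
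The canonical bundle $\omega$ has weights $\omega_{p_i}=\delta t_i^{1-n}$ and $\omega_{q_i}=\delta t_i^{-1-n}$.

Write $\dagger$ for the conjugate transpose. The Gram matrix $M$ of $(L_u)$ is $(S^\dagger)^{-1}$. Consider the matrix $M(z)$ with entries
\begin{equation}\label{eq:series}
 M(z)_{uv}=\sum_{k\ge0}\chi(L_u,\omega^{-k}L_v)z^k=\sum_p\frac{\gamma_p}{1-z/\omega_p},
 \qquad \gamma_p=\frac{\overline{L_u|_p}\,L_v|_p}{\mathsf e_p}.
\end{equation}
If $\Omega$ is the matrix of multiplication by $\omega^{-1}$ in the basis $(L_u)$, then $M(z)=M(1-z\Omega)^{-1}$. Serre duality says that $M^\dagger=(-1)^nM\Omega^{-1}$. Therefore
\begin{equation}\label{eq:inverse}
 M(z)^{-1}=S^\dagger+(-1)^{n+1}zS,\qquad \det M(z)^{-1}=\prod_p(1-z/\omega_p).
\end{equation}

\begin{lemma}\label{lm:tight}
There are Laurent polynomials $f_u,g_u\in\bZ[h^{\pm1},\delta^{\pm1}]$, which agree at $h=1$, such that $L_u|_{p_i}=f_u(t_i,\delta)$ and $L_u|_{q_i}=g_u(t_i,\delta)$ for all $i$. Moreover, the Laurent polynomial
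$$
 F^k_{uv}=\frac{h^{k(n-1)}\,\overline{f_u}f_v-h^{k(n+1)+1}\,\overline{g_u}g_v}{1-h}
$$
contains only powers $h^a$ with $a\ge1-n$ if $k\ge0$, and only negative powers of $h$ if $k<0$.
\end{lemma}

\begin{proof}
Replace $(t_1,t_2)$ by $(\tau t_1,\tau^{-1}t_2)$, and let \emph{degree} mean the degree in $\tau$ of a rational function. The monomials $\omega_p^{-1}$ have degrees $n-1$ and $n+1$ at $p_1$ and $q_1$. They have negative degrees at $p_2$ and $q_2$, and do not involve $\tau$ at the other fixed points. So the determinant in \eqref{eq:inverse} has degree $2n$. By (b), the entries of the $2n\times2n$ matrix $M(z)^{-1}$ have degree at most $1$. Cramer's rule now shows that every entry of $M(z)$ has degree at most $-1$.

Expand the right hand side of \eqref{eq:series} in powers of $\tau^{-1}$. Each coefficient is a rational function of $z$ with three kinds of contributions.
\begin{itemize}
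\item The points $p_2,q_2$ contribute through $\sum_{k\ge0}\gamma_p\omega_p^{-k}z^k$, which gives a polynomial in $z$.
\item The points $p_1,q_1$ contribute through $-\sum_{k<0}\gamma_p\omega_p^{-k}z^k$, which gives a polynomial in $z^{-1}$ without constant term.
\item Each other point contributes a multiple of $(1-z/\omega_p)^{-1}$, and these poles are distinct and non-zero.
\end{itemize}
By uniqueness of partial fractions, each of the following has degree at most $-1$:
\begin{equation}\label{eq:three}
 \gamma_{p_3},\quad\gamma_{q_3},\quad
 \sum_{p\in\{p_2,q_2\}}\gamma_p\omega_p^{-k}\ \ (k\ge0),\quad
 \sum_{p\in\{p_1,q_1\}}\gamma_p\omega_p^{-k}\ \ (k<0).
\end{equation}

Take $u=v$. Since $\mathsf e_{p_3}$ has degree $1$, the product $\overline{L_u|_{p_3}}\,L_u|_{p_3}$ has degree at most $0$. This means that $L_u|_{p_3}$ is homogeneous in $\tau$. It is also symmetric in the variables $t_j$ with $j\ne3$. Hence each of its monomials has equal exponents in $t_1$ and $t_2$, and so in all $t_j$ with $j\ne3$. Thus $L_u|_{p_3}$ is a Laurent polynomial in $t_3$ and $\delta$. The same argument applies at $q_3$, and $\fS_n$-invariance gives $f_u$ and $g_u$. They agree at $h=1$, because $p_i$ and $q_i$ are joined by an invariant curve of weight $t_i$.

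It follows that
\begin{equation}\label{eq:pair}
 \sum_{p\in\{p_i,q_i\}}\gamma_p\omega_p^{-k}
 =\frac{\delta^{-k}F^k_{uv}(t_i,\delta)}{\prod_{j\ne i}(1-t_j/t_i)} .
\end{equation}
The denominator has degree $n$ for $i=2$, and degree $0$ for $i=1$. Since $t_2$ has degree $-1$ and $t_1$ has degree $1$, the last two bounds in \eqref{eq:three} are the asserted bounds on the powers of $h$.
\end{proof}

Let $s_a$ be the complete symmetric polynomial of degree $a$ in $t_1,\dots,t_n$. Recall that
$$
 \sum_{i=1}^n\frac{t_i^a}{\prod_{j\ne i}(1-t_j/t_i)}=
 \begin{cases}s_a&a\ge0,\\0&1-n\le a<0.\end{cases}
$$
For $F=\sum_aF_a(\delta)h^a$, put $F_+=\sum_{a\ge0}F_a(\delta)s_a\in R$. Then \eqref{eq:loc}, \eqref{eq:pair} and Lemma~\ref{lm:tight} give
\begin{equation}\label{eq:plus}
 (F^k_{uv})_+=\begin{cases}\chi\bigl(L_u,(\delta\omega^{-1})^kL_v\bigr)&k\ge0,\\0&k<0.\end{cases}
\end{equation}

\begin{lemma}\label{lm:line}
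For each $u$, one has $(f_u,g_u)=\pm\delta^{l}(h^{i_u},h^{j_u})$ for some integers $l,i_u,j_u$.
\end{lemma}

\begin{proof}
Put $F=F^0_{uu}$, so that $F_+=M_{uu}=1$. The $s_a$ are linearly independent over $\bZ[\delta^{\pm1}]$, so $F-1$ contains only negative powers of $h$. A direct computation gives
$$
 F+\overline F=\overline{f_u}f_u+\overline{g_u}g_u .
$$
Comparing constant terms, the squares of all the coefficients of $f_u$ and $g_u$ add up to $2$. Neither polynomial is zero, by (c). So each is a monomial up to sign, and the claim follows since they agree at $h=1$.
\end{proof}

Multiplying $L_u$ and $E_u$ by $\pm\delta^{-l}$ preserves (a)--(d). We may therefore assume that $(f_u,g_u)=(h^{i_u},h^{j_u})$.

We now pass to the associated helix, as in \cite{BP}. For $\alpha=(u,k)\in\{1,\dots,2n\}\times\bZ$, put
$$
 x_\alpha=(i_u,j_u)+k\,(n-1,n+1)\in\bZ^2 .
$$
Define an infinite matrix $\mathsf M$ by $\mathsf M_{(u,k),(v,l)}=(F^{l-k}_{uv})_+$. Order the indices by increasing $k$, and then by decreasing $u$. By \eqref{eq:plus}, $\mathsf M$ is upper unitriangular, and its blocks are the coefficients of $M(\delta z)$. By \eqref{eq:inverse}, the only non-zero blocks of $\mathsf Q=\mathsf M^{-1}$ are
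\begin{equation}\label{eq:Q}
 \mathsf Q_{(u,k),(v,k)}=\overline{S_{vu}},\qquad
 \mathsf Q_{(u,k),(v,k+1)}=(-1)^{n+1}\delta\,S_{uv}.
\end{equation}
The coefficient of $h^a$ in $(h^i-h^{j+1})/(1-h)$ is
$$
 \Phi_a(i,j)=[\,i\le a\,]-[\,j<a\,],
$$
where a bracket is $1$ if the condition holds and $0$ otherwise. Hence
\begin{equation}\label{eq:M}
 \mathsf M_{\alpha\beta}=\sum_{a\ge0}\Phi_a(x_\beta-x_\alpha)\,s_a .
\end{equation}

\begin{lemma}\label{lm:stairs}
The points $x_\alpha$ are distinct. They are the vertices of a lattice path with steps $(1,0)$ and $(0,1)$, in which no two consecutive steps are horizontal. The point $x_{(u,k+1)}$ comes $2n$ steps after $x_{(u,k)}$.
\end{lemma}

\begin{proof}
For $\alpha\ne\beta$, at least one of $\mathsf M_{\alpha\beta}$ and $\mathsf M_{\beta\alpha}$ vanishes. Put $(i,j)=x_\beta-x_\alpha$. If $i\ge0\ge j$, then $\Phi_0(-i,-j)=1$, so $\mathsf M_{\alpha\beta}=0$. This excludes three cases:
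\begin{itemize}
\item $(i,j)=(0,0)$, where $\Phi_0(i,j)=1$;
\item $i>0>j$, where $\Phi_0(i,j)=-1$;
\item $(i,j)=(2,0)$, where $\Phi_1(i,j)=-1$.
\end{itemize}
So the points are distinct and form a chain for the componentwise order. The chain is invariant under translation by $(n-1,n+1)$ and has $2n$ points per period. The sum of the coordinates increases by $2n$ over a period, and hence by exactly one at each step. The third case rules out two consecutive horizontal steps.
\end{proof}

For $n=3$, the exceptional collections of line bundles on $X_n$ are classified in \cite{LYY}. We only need the description in Lemma~\ref{lm:stairs}.

\begin{proof}[End of the proof of Proposition~\ref{pr:bases}]
Make the path into a quiver by directing vertical steps upward and horizontal steps to the left, and let $\mathsf N$ be its adjacency matrix. Let $\Phi_a$ also denote the matrix $(\Phi_a(x_\beta-x_\alpha))$. The entry $(\Phi_0)_{\alpha\beta}$ is $1$ if $x_\beta$ equals $x_\alpha$, lies directly above it, or lies directly to its left. It is $0$ otherwise. Thus $\Phi_0=(1-\mathsf N)^{-1}$. Inverting \eqref{eq:M} degree by degree in $t_1,\dots,t_n$, we get
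\begin{equation}\label{eq:expand}
 \mathsf Q=(1-\mathsf N)-(t_1+\dots+t_n)\,(1-\mathsf N)\Phi_1(1-\mathsf N)+(\text{terms of degree}\ge2).
\end{equation}

Put $\eta=(-1)^{n+1}\varepsilon(1,\dots,1)$ and $\sigma_{(u,k)}=\sigma_u\eta^k$. By (d) and \eqref{eq:Q}, every non-zero coefficient of $t^\lambda$ in $\mathsf Q_{\alpha\beta}$ has sign $\sigma_\alpha\sigma_\beta\varepsilon(\lambda)$. The constant term of \eqref{eq:expand} shows that $\sigma_\alpha$ alternates along the path. The period $2n$ is even, so $\eta=1$. In other words,
\begin{equation}\label{eq:first}
 \varepsilon(1,\dots,1)=(-1)^{n+1}.
\end{equation}

On the other hand, the path has a horizontal step, and the steps before and after it are vertical. So after a translation it passes through
$$
 x_\alpha=(0,0),\quad(0,1),\quad x_\beta=(1,1),\quad(1,2).
$$
No arrow ends at $\beta$. The arrows starting at $\alpha$ end at $(0,1)$ and possibly at $(-1,0)$. Since $\Phi_1(1,1)=1$ and $\Phi_1(1,0)=\Phi_1(2,1)=0$, we find
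$$
 \bigl((1-\mathsf N)\Phi_1(1-\mathsf N)\bigr)_{\alpha\beta}=1 .
$$
Thus every $t_i$ occurs in $\mathsf Q_{\alpha\beta}$ with coefficient $-1$. As $\alpha$ and $\beta$ are two steps apart, $\sigma_\alpha=\sigma_\beta$. Hence $\varepsilon(e_i)=-1$ for all $i$, and $\varepsilon(1,\dots,1)=(-1)^n$. This contradicts \eqref{eq:first}.
\end{proof}

\section{Tropical coamoebas for the blow-up of $\bP^n$}\label{sc:blowup}

\begin{proof}[Proof of Theorem~\ref{th:none}]
Suppose that $W$ has Newton polytope $\Delta_n$ and a trivalent tropical coamoeba. Rescaling the variables only translates the coamoeba, so we may assume that
$$
 W=x_1+\dots+x_n+c_+\,x_1\cdots x_n+\frac{c_-}{x_1\cdots x_n}+c_0 .
$$
This polynomial is $\fS_n$-invariant, and all its critical points satisfy $x_1=\dots=x_n$. Index the lifts of the thimbles so that the critical point of $\Theta_u$ lies on the diagonal of $\bC^n$. Let $(E_u)$ be the corresponding basis of $K$, given by Proposition~\ref{pr:isometry}. Its Gram matrix $S$ is upper unitriangular. By \eqref{eq:seifert} and (C2), for $u<v$ the coefficient of $t^\lambda$ in $S_{uv}$ is $\pm1$ if $(u,\lambda)$ is adjacent to $(v,0)$, and is zero otherwise. We check the four properties in Proposition~\ref{pr:bases}.

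(a) A permutation $w$ preserves $\Wt$ and the K\"ahler form, and fixes the critical point of $\Theta_u$. Hence $w\Theta_u=\pm\Theta_u$. The construction of $\Gamma_D$ gives $w\Gamma_D=\operatorname{sgn}(w)\Gamma_{wD}$. So the isometry of Proposition~\ref{pr:isometry} is $\fS_n$-equivariant up to sign, and $wE_u=\pm E_u$.

(b) By (a), the set of exponents occurring in $S_{uv}$ is $\fS_n$-invariant. Along with $\lambda$, it contains $\lambda-(\lambda_1-\lambda_2)(e_1-e_2)$. Lemma~\ref{lm:convex}(3) gives $|\lambda_1-\lambda_2|\le1$.

(c) By Proposition~\ref{pr:point}, the rank $\chi(L_u,\cO_\pt)$ of $L_u$ is $\pm1$.

(d) Every polygon is a triangle $a<b<c$, and its operation $\m_2$ has degree zero. Thus $\deg f_{ac}=\deg f_{ab}+\deg f_{bc}$, which says that $\deg$ is a $1$-cocycle on $\cK$. Since $\cK$ is simply connected, $\deg$ is a coboundary. By \eqref{eq:seifert}, there is then a function $s$ from the vertices of $\cK$ to $\{\pm1\}$ such that
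$$
 \Theta_a^+\cdot\Theta_b=s(a)s(b)
$$
for all adjacent $a<b$. Here $s$ also absorbs the difference between our orientations and those given by the gradings. The left hand side is invariant under translations, and $\cK$ is connected. Hence $s(u,\lambda)=\sigma_u\varepsilon(\lambda)$ for some signs $\sigma_u$ and a character $\varepsilon$, which is (d).

This contradicts Proposition~\ref{pr:bases}.
\end{proof}

Theorem~\ref{th:main} follows from Theorems~\ref{th:trivalent} and~\ref{th:none}.

\section{Cellular coamoebas}\label{sc:cell}

A cellular coamoeba is defined in the same way as a tropical coamoeba, except that the $P_a$ are the closed $n$-cells of a $\bZ^n$-periodic regular CW decomposition of $\bR^n$. Lemma~\ref{lm:convex} is no longer available, but Section~\ref{sc:PL} still applies. We combine it with an argument of Bondal and Polishchuk \cite{BP} and Positselski \cite{Pos}.

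\begin{proof}[Proof of Theorem~\ref{th:cell}]
Let $(\mathcal E_u)$ be the full exceptional collection in $D^b\coh X$ corresponding to the vanishing cycles. For $u\ne v$, the group $\Hom^p(\mathcal E_u,\mathcal E_v)$ vanishes unless $1\le p\le n$. Let $(\mathcal L_u)$ be the dual exceptional collection, so that $\Hom^*(\mathcal L_u,\mathcal E_v)$ is $\bC$ in degree zero if $u=v$ and vanishes otherwise.

The lower bound on $p$ implies that the $\mathcal E_u$ are the simple objects in the heart of a bounded $t$-structure \cite[Lemma 3.14]{Mac}. Its aisle $\mathcal D^{\le0}$ is the extension closure of the objects $\mathcal E_u[j]$ with $j\ge0$. Equivalently, it consists of the objects $\mathcal F$ such that $\Hom^{<0}(\mathcal F,\mathcal E_u)=0$ for all $u$. In particular $\mathcal L_v\in\mathcal D^{\le0}$, and $\Hom^{>0}(\mathcal L_u,\mathcal F)=0$ for all $\mathcal F\in\mathcal D^{\le0}$.

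The upper bound on $p$ and Serre duality give
$$
 \Hom^p(\mathcal E_v\otimes\omega^{-1},\mathcal E_u)\cong\Hom^{n-p}(\mathcal E_u,\mathcal E_v)^\vee=0\qquad(p<0).
$$
So tensoring with $\omega^{-1}$ preserves $\mathcal D^{\le0}$. For $\mathcal L=\bigoplus_u\mathcal L_u$, we conclude that
\begin{equation}\label{eq:vanish}
 \Hom^{>0}(\mathcal L,\mathcal L\otimes\omega^{-k})=0\qquad(k\ge0).
\end{equation}
Since $\omega^{-1}$ is ample, Serre vanishing and \eqref{eq:vanish} for large $k$ show that $R\mathcal Hom(\mathcal L,\mathcal L)$ has no cohomology sheaves in positive degrees. An object with this property on a smooth variety is a shift of a vector bundle \cite[Main Lemma]{Pos}. After a common shift, the $\mathcal L_u$ are therefore vector bundles, and by \eqref{eq:vanish} they form a full strong exceptional collection.

It remains to compute their ranks. By \eqref{eq:seifert}, the map sending $E_u$ to $[\mathcal E_u]$ is an isometry of $K_0(X)$. By Serre duality, it commutes with multiplication by $\omega$. It therefore preserves the subgroup
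$$
 (\omega-1)^nK_0(X)=\bZ\cdot(K_X^n)[\cO_\pt]\neq0,
$$
and so fixes $[\cO_\pt]$ up to sign. Proposition~\ref{pr:point} now gives $[\cO_\pt]=\sum_u\pm[\mathcal E_u]$. Hence $\chi(\mathcal L_u,\cO_\pt)=\pm1$, and each $\mathcal L_u$ is a line bundle.
\end{proof}

\end{document}
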